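\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\pre}{\mathit{pre}^*}
\newcommand{\post}{\mathit{post}^*}
\newcommand{\reach}{\xrightarrow{*}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\EXPSPACE}{\textsf{EXPSPACE}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}

\title{Verifying Immediate Observation Protocols:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

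\begin{document}
\maketitle

\begin{abstract}
A population protocol is well-specified if, for each input, all its fair
executions stabilize to a common value. Esparza, Ganty, Majumdar and
Weil-Kennedy (\textit{CONCUR}, 2018) showed that for immediate observation (IO)
protocols, deciding this property is in \EXPSPACE{} and \PSPACE-hard. The upper
bound was later lowered to \PSPACE{} by rearranging the trajectories of
individual agents and then bounding the norms of counting constraints.

We give a short, self-contained proof of \PSPACE-completeness that uses neither
trajectories nor counting constraints. One path search in a graph shows that an
agent in a crowded state can be removed from an execution by skipping some of
the steps. It follows that an ill-specified IO protocol with $n$ states already
fails on an input with at most $n^3$ agents per state. These inputs can be
checked one after the other.
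\end{abstract}

\section{Introduction}

In a population protocol~\cite{AADFP06}, anonymous finite-state agents meet in
pairs and try to agree on a boolean value that depends only on their initial
states. The protocol is \emph{well-specified} if they succeed for every input
and in every fair execution. Each input yields a finite transition system, but
there are infinitely many inputs. Well specification is decidable, but at least
as hard as reachability in Petri nets~\cite{EGLM17}.

\emph{Immediate observation} (IO) protocols~\cite{AAER07} are those in which
only one of the two agents changes its state. The main theorem of Esparza,
Ganty, Majumdar and Weil-Kennedy~\cite{EGMW18} states that well specification of
IO protocols is in \EXPSPACE{} and is \PSPACE-hard. Their upper bound represents
sets of configurations by counting constraints, and controls the size of the
constraints by an induction built on Rackoff's bound for coverability.

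The simplest proof we know of is due to Esparza, Raskin and
Weil-Kennedy~\cite{ERW19}, and gives a \PSPACE{} upper bound. It is stated for
the related correctness problem, and also covers well specification (see
\cite{EJRW21,WK23}). It has three stages. First, agents receive identities,
executions become realizable histories of trajectories, and each bunch of
trajectories with common endpoints is replaced by a small one. This is the
Pruning Theorem. Second, pruning is turned into bounds on the norms of counting
constraints for reachability sets, which are combined with norm bounds for the
boolean operations. Third, expressions built from these operations are evaluated
in polynomial space.

In this paper we replace the first stage by one path search, and do without the
constraints and norms of the other two. Call a set of configurations
\emph{$k$-blind} if membership in it does not change when an agent is added to a
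state that already holds $k$ agents. We show that, for a protocol with $n$
states, the predecessors of a $k$-blind set form an $nk$-blind set. The inputs
on which the protocol fails are described by three nested predecessor
operations, starting from $1$-blind sets. So $n^3$ agents per state suffice to
exhibit a failure, and exhaustive search finds one.

The new ingredient is the proof of Lemma~\ref{lem:remove}, which removes one
agent from an execution. We let the resulting vacancy travel through the
execution, forwards along with any agent that is not being observed, and
backwards in time at will. The set of states that the vacancy can occupy then
shrinks as time advances. It can shrink only $n$ times, and this count is the
reason for the polynomial bound. The same count gives the Pruning Theorem with a
linear overhead in place of a cubic one (Remark~\ref{rem:pruning}).

The other ingredients are borrowed, and we prove them in the form we need. The
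path is an augmenting path in the sense of Ford and Fulkerson~\cite{FF62}. Flows
have been applied before to a restricted reachability problem for IO
nets~\cite{RW20} and to the control of random populations~\cite{CFO20}. Blind
sets come from Waldburger et al.~\cite{WWGS24}, who prove a closure theorem with
a doubly exponential threshold for IO protocols composed with automata.
Jan\v{c}ar and Val\r{u}\v{s}ek~\cite{JV22} prove a truncation result for liveness
of IO nets. Lemma~\ref{lem:add} is a counting version of the folklore copycat
property, and Proposition~\ref{prop:char} is a variant of the characterizations
in~\cite{EGMW18,BGKMWW24}. The lower bound combines the error state
of~\cite{EGMW18} with the three-transition simulation of a Turing machine found
in~\cite{JV22}. The only results we use without proof are Savitch's theorem and
the \PSPACE-hardness of in-place acceptance.

\section{Immediate Observation Protocols}

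\subsection{Preliminaries}

A \emph{multiset} over a finite set $Q$ is a function $C\colon Q\to\N$.
Multisets are added, subtracted and compared pointwise. We write $\bm q$ for the
multiset whose only element is $q$. For $R\subseteq Q$ we let
$C(R)=\sum_{r\in R}C(r)$, and we let $|C|=C(Q)$.

\subsection{Protocol Schemes}

An \emph{IO protocol scheme} has a finite set $Q$ of states and a set of
transitions of the form $(s,o)\mapsto(d,o)$, where $s,o,d\in Q$ need not be
distinct. Throughout the paper $n=|Q|$. We assume $n\geq 2$, adding an unused
state if necessary.

A \emph{configuration} is a multiset $C$ over $Q$, and $C(q)$ is the number of
agents in state $q$. For every multiset $B$, the transition $(s,o)\mapsto(d,o)$
yields the \emph{step}
\[
  B+\bm o+\bm s\;\to\;B+\bm o+\bm d .
\]
We call the agent that goes from $s$ to $d$ the \emph{mover}, the observed agent
in $o$ the \emph{witness}, and the agents of $B$ the \emph{bystanders}. We write
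$\reach$ for the reflexive and transitive closure of $\to$. Steps preserve the
number of agents. They are also \emph{monotone}: $C\reach D$ implies
$C+E\reach D+E$ for every multiset $E$. For a set $\cS$ of configurations,
$\overline{\cS}$ is its complement, $\pre(\cS)$ is the set of configurations
that can reach $\cS$, and $\post(\cS)$ is the set of those reachable from $\cS$.

An \emph{execution} is a finite or infinite sequence $C_0\to C_1\to\cdots$. A
finite execution is \emph{fair} if no step leaves its last configuration. An
infinite one is \emph{fair} if, whenever it visits $C$ infinitely often, it
takes each step $C\to C'$ infinitely often.

\subsection{Population Protocols}

An \emph{IO protocol} is an IO protocol scheme together with a set of
\emph{input states} and an \emph{output} $0$ or $1$ for each state. A
configuration is \emph{initial} if it has at least two agents and all of them
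are in input states. (These are the simple input mappings of~\cite{EGMW18}.) An
execution \emph{stabilizes to $b$} if, from one of its configurations onwards,
all agents have output $b$.

The protocol is \emph{well-specified} if for each initial configuration $C$
there is a value $b$ to which all fair executions from $C$ stabilize. It then
\emph{computes} the predicate that sends $C$ to $b$. Otherwise it is
\emph{ill-specified}. The \emph{well specification problem} is to decide whether
a given protocol is well-specified.

\section{Blind Sets}

\begin{definition}[\cite{WWGS24}]
Let $k\geq 1$. A set $\cS$ of configurations is \emph{$k$-blind} if, for all
configurations $C$ and states $p$ with $C(p)\geq k$, we have $C\in\cS$ iff
$C+\bm p\in\cS$.
\end{definition}

The \emph{truncation} $\min(C,k)$ is the configuration $q\mapsto\min(C(q),k)$.

\begin{proposition}\label{prop:blind}
If $\cS$ is $k$-blind, then so is $\overline{\cS}$, and $C\in\cS$ iff
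$\min(C,k)\in\cS$.
\end{proposition}
\begin{proof}
The definition is symmetric in $\cS$ and $\overline{\cS}$. For the second claim,
remove the excess agents of $C$ one at a time.
\end{proof}

\section{Reachability Sets of Blind Sets}

We show that an agent in a crowded state can be added to an execution, or
removed from it, so that the only effect at the end is on a crowded state. In
both proofs we fix an execution $C=C_0\to C_1\to\cdots\to C_m=D$. Its $i$-th
step uses the transition $(s_i,o_i)\mapsto(d_i,o_i)$ and has bystanders $B_i$,
so that
\[
  C_{i-1}=B_i+\bm o_i+\bm s_i
  \qquad\text{and}\qquad
  C_i=B_i+\bm o_i+\bm d_i .
\]

\subsection{Adding an Agent}

\begin{lemma}\label{lem:add}
Let $k\geq 1$. If $C\reach D$ and $C(p)\geq nk$, then $C+\bm p\reach D+\bm q$
for some state $q$ with $D(q)\geq k$.
\end{lemma}
\begin{proof}
Let $A_i=\{r\in Q\mid C+\bm p\reach C_i+\bm r\}$. Then $p\in A_0$, and
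$A_{i-1}\subseteq A_i$ by monotonicity. The extra agent can also copy the mover:
since $C_i\geq\bm o_i$, we have $C_i+\bm s_i\to C_i+\bm d_i$, and so
$s_i\in A_{i-1}$ implies $d_i\in A_i$. Thus every agent that is in $A_{i-1}$
before step $i$ is in $A_i$ after it, and $C_i(A_i)$ never decreases. Hence
$D(A_m)\geq C(p)\geq nk$, and some $q\in A_m$ satisfies $D(q)\geq k$.
\end{proof}

\subsection{Removing an Agent}

Removal is harder, because each agent may be needed as a witness at some point.

\begin{example}\label{ex:remove}
Let $t_1=(p,z)\mapsto(r,z)$, $t_2=(u,r)\mapsto(v,r)$ and
$t_3=(r,z)\mapsto(q,z)$. The sequence $t_1t_2t_3t_1t_2t_3$ leads from
$2\bm p+2\bm u+\bm z$ to $2\bm q+2\bm v+\bm z$. Each agent that starts in $p$ is
the only possible witness for one occurrence of $t_2$, so neither can just be
dropped. But if we skip the third and fourth steps, the first agent waits in $r$
and does the work of both.
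\end{example}

\begin{lemma}\label{lem:remove}
Let $k\geq 1$. If $C\reach D$ and $C(p)>nk$, then $C-\bm p\reach D-\bm q$ for
some state $q$ with $D(q)>k$.
\end{lemma}
\begin{proof}
The claim is trivial for $m=0$, so let $m\geq 1$. Consider the directed
multigraph with vertices $Q\times\{0,\dots,m\}$ in which each step $i$
contributes
\begin{itemize}
\item a \emph{move arc} $(s_i,i-1)\to(d_i,i)$;
\item a \emph{wait arc} $(r,i-1)\to(r,i)$ for each state $r$ with
      $B_i(r)\geq 1$; and
\item a \emph{back arc} $(r,i)\to(r,i-1)$ for each state $r$.
\end{itemize}

\emph{Finding a path.}
Let $R_i$ be the set of states $r$ such that $(r,i)$ is reachable from $(p,0)$.
The back arcs give $R_0\supseteq R_1\supseteq\cdots\supseteq R_m$. Consider the
agents that are in $R_{i-1}$ before step $i$. By the move and wait arcs, all of
them are in $R_i$ after the step, except possibly the witness. If the witness is
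an exception, then $o_i\in R_{i-1}\setminus R_i$, and so $|R_i|<|R_{i-1}|$.
Therefore $C_i(R_i)-|R_i|$ never decreases, and
\begin{equation}\label{eq:count}
  D(R_m)-|R_m|\;\geq\;C(R_0)-n .
\end{equation}
Since $p\in R_0$, the right-hand side exceeds $n(k-1)$. The left-hand side is
the sum of $D(q)-1$ over the at most $n$ states $q\in R_m$. So some $q\in R_m$
satisfies $D(q)>k$. Fix a simple path from $(p,0)$ to $(q,m)$.

\emph{Subtracting the path from the execution.}
We skip the steps whose move arc is on the path, delete a bystander for each
wait arc on the path, and add a bystander for each back arc on the path.
Formally, let $x_i=1$ if the path uses the move arc of step $i$, and $x_i=0$
otherwise. Let $U_i$ and $V_i$ be the multisets of states whose wait arc,
respectively back arc, of step $i$ is on the path. The path uses no arc twice,
so $U_i\leq B_i$, and $B_i'=B_i-U_i+V_i$ is a multiset. Define the
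configurations
\begin{align*}
  X_i&=B_i'+\bm o_i+(1-x_i)\bm s_i\;=\;C_{i-1}-(U_i+x_i\bm s_i)+V_i,\\
  Y_i&=B_i'+\bm o_i+(1-x_i)\bm d_i\;=\;C_i-(U_i+x_i\bm d_i)+V_i .
\end{align*}
Then $X_i\to Y_i$ if $x_i=0$, and $X_i=Y_i$ if $x_i=1$. The path enters each
vertex as often as it leaves it, apart from its two ends. At the vertices with
second component $0<i<m$, this says
\[
  U_i+x_i\bm d_i+V_{i+1}\;=\;U_{i+1}+x_{i+1}\bm s_{i+1}+V_i ,
\]
that is, $Y_i=X_{i+1}$. At $0$ and $m$ it says $\bm p+V_1=U_1+x_1\bm s_1$ and
$U_m+x_m\bm d_m=\bm q+V_m$, that is, $X_1=C-\bm p$ and $Y_m=D-\bm q$. Hence
$C-\bm p\reach D-\bm q$.
\end{proof}

In Example~\ref{ex:remove}, the path waits from $(p,0)$ to $(p,3)$, moves to
$(r,4)$, goes back to $(r,2)$, moves to $(q,3)$, and waits until $(q,6)$.

\subsection{The Functions $\pre$ and $\post$ Preserve Blindness}

\begin{theorem}\label{thm:closure}
For an IO protocol with $n$ states, if $\cS$ is $k$-blind, then $\pre(\cS)$ and
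$\post(\cS)$ are $nk$-blind.
\end{theorem}
\begin{proof}
Let $C(p)\geq nk$. If $C\reach D\in\cS$, then Lemma~\ref{lem:add} gives
$C+\bm p\reach D+\bm q$ with $D(q)\geq k$, and so $D+\bm q\in\cS$. If
$C+\bm p\reach D\in\cS$, then Lemma~\ref{lem:remove} gives $C\reach D-\bm q$
with $D(q)>k$, and so $D-\bm q\in\cS$. Thus $C\in\pre(\cS)$ iff
$C+\bm p\in\pre(\cS)$. For $\post$, reverse all transitions, which again gives
an IO scheme.
\end{proof}

\section{Deciding Well Specification}

For $b\in\{0,1\}$, let $\cH_b$ be the set of configurations in which some agent
has output $b$, and let
\[
  \cL_b=\overline{\pre\bigl(\,\overline{\pre(\cH_b)}\,\bigr)}
  \qquad\text{and}\qquad
  \cF_b=\pre(\cL_b).
\]
So $D\in\cL_b$ iff every configuration reachable from $D$ can reach $\cH_b$.

\begin{proposition}\label{prop:char}
Some fair execution from $C$ fails to stabilize to $1-b$ iff $C\in\cF_b$.
Consequently, a protocol is ill-specified iff some initial configuration belongs
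to $\cF_0\cap\cF_1$.
\end{proposition}
\begin{proof}
The \emph{limit} of a fair execution is the set of configurations it visits
infinitely often or, if it is finite, the set containing just its last
configuration. Only finitely many configurations are reachable from $C$, so the
limit is nonempty, and the execution fails to stabilize to $1-b$ iff the limit
meets $\cH_b$. The members of the limit are reachable from each other, and by
fairness no step leaves the limit.

If the limit of a fair execution from $C$ meets $\cH_b$, then it is contained in
$\cL_b$, and so $C\in\cF_b$. Conversely, let $C\reach D\in\cL_b$. Extend this
execution to a fair one by entering a bottom strongly connected component and
cycling through all its steps, if it has any. The members of the limit are
reachable from $D$, so they can reach $\cH_b$. As no step leaves the limit, it
meets $\cH_b$.
\end{proof}

\begin{proposition}\label{prop:cutoff}
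For an IO protocol with $n$ states, $\cF_0$ and $\cF_1$ are $n^3$-blind. If the
protocol is ill-specified, then $\cF_0\cap\cF_1$ contains an initial
configuration with at most $n^3$ agents in each state.
\end{proposition}
\begin{proof}
The set $\cH_b$ is $1$-blind, and $\cF_b$ is obtained from it by two
complementations and three applications of $\pre$. So $\cF_b$ is $n^3$-blind by
Proposition~\ref{prop:blind} and Theorem~\ref{thm:closure}. If
$C\in\cF_0\cap\cF_1$ is initial, then $\min(C,n^3)$ is also in
$\cF_0\cap\cF_1$, and it is initial because $n^3\geq 2$.
\end{proof}

\begin{theorem}\label{thm:main}
Well specification of IO protocols is \PSPACE-complete. In particular, it is in
\EXPSPACE{} and \PSPACE-hard.
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:char} and~\ref{prop:cutoff}, it suffices to enumerate
the initial configurations $C$ with at most $n^4$ agents and to test
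$C\in\cF_b$ for $b=0,1$. This condition reads
\[
  \exists D\,\bigl(C\reach D\ \wedge\ \forall E\,
  (D\reach E\ \Rightarrow\ \exists G\in\cH_b\colon E\reach G)\bigr),
\]
where $D,E,G$ range over the configurations with $|C|$ agents. Each of these
fits in $O(n\log n)$ bits, so the quantifiers can be evaluated by three nested
loops. Reachability between two such configurations is decidable in
nondeterministic polynomial space by guessing one step at a time. It is
therefore decidable in polynomial space, because
$\textsf{NPSPACE}=\PSPACE$~\cite{Sav70}. Hardness is
Proposition~\ref{prop:hard} in the appendix.
\end{proof}

\subsection{Consequences}

The closure and correctness results of~\cite{EGMW18,ERW19} follow as well. A
\emph{counting constraint} is a boolean combination of conditions $C(q)\geq c$
with $c\in\N$.

\begin{corollary}\label{cor:counting}
If $\cS$ is defined by a counting constraint with constants at most $k\geq 1$,
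then $\pre(\cS)$ and $\post(\cS)$ are defined by counting constraints with
constants at most $nk$. The predicate computed by a well-specified IO protocol
is defined by a counting constraint with constants at most $n^3$.
\end{corollary}
\begin{proof}
A constraint with constants at most $k$ defines a $k$-blind set. Conversely, by
Proposition~\ref{prop:blind}, a $k$-blind set is a finite union of sets
$\{C\mid\min(C,k)=E\}$, each defined by such a constraint. The first claim now
follows from Theorem~\ref{thm:closure}. For the second, the predicate holds at
an initial configuration $C$ iff $C\in\cF_1$.
\end{proof}

\begin{corollary}
Deciding whether an IO protocol computes a predicate $\Pi$, given as a counting
constraint with constants in binary, is \PSPACE-complete.
\end{corollary}
\begin{proof}
The protocol fails to compute $\Pi$ iff $C\in\cF_{1-\Pi(C)}$ for some initial
$C$. Let $K$ be the maximum of $n^3$ and the constants of $\Pi$. Truncation at
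$K$ preserves this condition, and the truncated configurations fit in
polynomially many bits. So the search in the proof of Theorem~\ref{thm:main}
applies. Hardness holds already for the constant predicate $0$, by
Proposition~\ref{prop:hard}.
\end{proof}

\begin{remark}\label{rem:pruning}
The Pruning Theorem of~\cite{ERW19} states that if $C\reach D\geq M$, then
$C'\reach D'\geq M$ for some $C'\leq C$ and $D'\leq D$ with $|C'|\leq|M|+n^3$.
(Its authors also note a quadratic refinement.) The proof of
Lemma~\ref{lem:remove} gives $|C'|\leq|M|+n$. Indeed, suppose $|C|>|M|+n$, and
define $R_i$ by reachability from any of the vertices $(p,0)$ with $C(p)\geq 1$.
Then \eqref{eq:count} yields $D(R_m)\geq|C|-n>|M|$, so $D(q)>M(q)$ for some
$q\in R_m$. Subtracting a simple path from some $(p,0)$ to $(q,m)$ gives
$C-\bm p\reach D-\bm q\geq M$, and we repeat.
\end{remark}

\appendix
\section{The Lower Bound}

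The following \emph{in-place acceptance} problem is
\PSPACE-complete~\cite{Pap94}: given a deterministic Turing machine $T$ and a
nonempty word $w=w_1\cdots w_\ell$, does $T$ accept $w$ without leaving the
cells $1,\dots,\ell$? Since \PSPACE{} is closed under complement, the next
proposition shows that well specification is \PSPACE-hard.

\begin{proposition}\label{prop:hard}
From $T$ and $w$ one can construct in polynomial time an IO protocol that is
ill-specified if $T$ accepts $w$ in place, and computes the constant predicate
$0$ otherwise.
\end{proposition}
\begin{proof}
Let $z_0$ be the initial control state of $T$ and $z_f$ the accepting one, for
which there are no instructions. For all positions $1\leq i\leq\ell$, tape
symbols $a$ and control states $z$, the protocol has a \emph{cell state} $[i,a]$
with \emph{role} $i$, and \emph{head states} $\langle i,z\rangle$ and
$\langle i,z,a\rangle$ with role $0$. It also has a state $\bot$ with no role.
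The input states are $\langle 1,z_0\rangle,[1,w_1],\dots,[\ell,w_\ell]$. The
states $\langle i,z_f\rangle$ have output $1$, and all others have output $0$.

For each instruction $\delta(z,a)=(z',a',e)$ of $T$, with direction
$e\in\{-1,1\}$, and each $i$ such that both $i$ and $i+e$ are positions, there
are three transitions:
\begin{align*}
  (\langle i,z\rangle,\ [i,a])&\mapsto(\langle i,z,a\rangle,\ [i,a])
     &&\text{(read)}\\
  ([i,a],\ \langle i,z,a\rangle)&\mapsto([i,a'],\ \langle i,z,a\rangle)
     &&\text{(write)}\\
  (\langle i,z,a\rangle,\ [i,a'])&\mapsto(\langle i+e,z'\rangle,\ [i,a'])
     &&\text{(move)}
\end{align*}
In addition, there is an \emph{error} transition $(x,y)\mapsto(\bot,y)$ whenever
$y=\bot$, or $x$ and $y$ have the same role.

Let $C^\star$ be the initial configuration with one agent in each input state.
Reading, writing and moving preserve roles. So every configuration reachable
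from $C^\star$ has exactly one agent of each role and enables no error
transition. When the head is in $\langle i,z\rangle$ and cell $i$ holds $a$, the
only possible continuation is to read, write and move according to
$\delta(z,a)$. (If $a'=a$, writing has no effect and may be omitted or
repeated.) Thus the protocol simulates $T$, and $C^\star\in\pre(\cH_1)$ iff $T$
accepts $w$ in place.

If $T$ accepts in place, then $C^\star$ reaches a configuration in which the
head has output $1$, the cells have output $0$, and no transition is enabled.
This fair execution does not stabilize, so the protocol is ill-specified.

Otherwise, let $C$ be any initial configuration. By
Proposition~\ref{prop:char}, it suffices to show $C\notin\cF_1$. If
$C\leq C^\star$, then $C$ cannot reach $\cH_1$, by monotonicity, and so
$C\notin\cF_1$. If $C\not\leq C^\star$, then two agents of $C$ have the same
role. No agent ever leaves $\bot$, so every configuration $D$ reachable from $C$
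has two agents with the same role or an agent in $\bot$. From $D$, error
transitions can move all agents to $\bot$, after which $\cH_1$ is unreachable.
Hence no such $D$ belongs to $\cL_1$, and again $C\notin\cF_1$.
\end{proof}

\end{document}
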